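\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Bounds on Bose-Einstein Condensation of Excitons
from Absorption Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate the $1s$--$2p$ absorption spectrum of an exciton gas to its
condensate without the Hartree-Fock or any other closure approximation.
For arbitrary interactions, masses and temperature, the condensate
fraction is at most the squared overlap of this spectrum with the
spectrum for creating a $2p$ exciton directly. At zero temperature the
two spectra also give a lower bound, and for a dilute gas they yield the
quantum depletion without knowledge of the $1s$--$2p$ scattering length.
For repulsive interactions we prove that a condensate always produces a
line of bounded width and, conversely, that the spectrum reproduces the
momentum distribution with an explicit error. All bounds are uniform in
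the volume.
\end{abstract}

\maketitle

Bose-Einstein condensation of atoms can be seen by releasing the gas and
imaging its momentum distribution. Excitons cannot leave their crystal,
so their condensate must be inferred from the optical response. This
inference has been debated for decades, above all in Cu$_2$O \cite{SK}.

Johnsen and Kavoulakis \cite{JK} proposed to use the infrared transition
from the $1s$ to the $2p$ state. The two states have different masses,
so the absorbed frequency depends on the exciton momentum. They
calculated the spectrum in the Hartree-Fock approximation and found that
it is very sensitive to quantum degeneracy. The transition has since been
observed \cite{Lyman}, and imaging with it underlies a report of
condensation in Cu$_2$O \cite{Morita}. The calculated line shapes,
however, omit condensate fluctuations, and they change completely with
the poorly known $1s$--$2p$ scattering length.

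The corresponding problem for atoms was studied by Oktel and Levitov
\cite{OL} and by Pethick and Stoof \cite{PS}. Yip \cite{Yip} included
Bogoliubov quasiparticles for equal masses and found substantial changes
in the spectrum. The final state is a Bose polaron, whose spectrum has
been calculated perturbatively for general masses \cite{CLB}. All these
line shapes rest on a truncation. Among exact results, detailed balance
connects the injection and ejection spectra of an impurity \cite{Liu},
and the Cauchy-Schwarz inequality connects a condensate to density and
single-particle sum rules \cite{Stringari}. We know of no earlier exact
bound that connects the spectrum of an internal transition to the
condensate fraction.

We proceed as follows. We first recall the ideal gas. For arbitrary
interactions we then bound the condensate fraction by measurable spectra,
from above at any temperature, Eq.~(\ref{upper}), and from below at zero
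temperature, Eq.~(\ref{lower}). A Bogoliubov calculation, the only
perturbative step in this Letter, shows that the bounds are attained.
Next we consider the infrared spectrum alone, for repulsive interactions.
We prove that a condensate implies a line, Eq.~(\ref{line}), and that a
line implies a population of low momenta, Eq.~(\ref{converse}). We close
with what an experiment would require.

We set $\hbar=1$ and $\beta=1/k_BT$, and work in a periodic cube of volume
$V$. The operators $a_{\bf k}^\dagger$ and $b_{\bf k}^\dagger$ create $1s$
and $2p$ excitons, of masses $m_1$ and $m_2$. We write
\[
\epsilon_k=\frac{k^2}{2m_1},\quad r=\frac{m_1}{m_2},\quad
\kappa=\frac1{2m_2}-\frac1{2m_1}.
\]
In Cu$_2$O, $r\approx1.8$ \cite{JK}. As in Ref.~\cite{JK} we keep one
$2p$ level and neglect the photon momentum, so infrared light couples to
$P=\sum_{\bf k}b_{\bf k}^\dagger a_{\bf k}$. Let $S(\omega)$ be the
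resulting spectrum, measured from the bare $1s$--$2p$ splitting. A $2p$
exciton can also be created across the band gap, by $b_0^\dagger$, in the
presence of the same gas. Let $A(\omega)$ be that spectrum, with its
origin displaced by the chemical potential $\mu$. Both are normalized to
unit area.

For an ideal gas of $N$ excitons with occupations $n_{\bf k}$,
\begin{equation}
S(\omega)=\sum_{\bf k}\frac{n_{\bf k}}N\,\delta(\omega-\kappa k^2),\qquad
A(\omega)=\delta(\omega+\mu).
\label{ideal}
\end{equation}
In the condensed phase $\mu=0$, and the condensate fraction $N_0/N$ can be
read off in two ways. It is the weight of the line at $\omega=0$, and it
is the part of $S$ that overlaps $A$. We shall see how each reading
survives the interactions.

The Hamiltonian of the interacting gas is
\begin{align}
H={}&\sum_{\bf k}\epsilon_k\,(a_{\bf k}^\dagger a_{\bf k}
+r\,b_{\bf k}^\dagger b_{\bf k})\nonumber\\
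&+\int dx\left[\tfrac12a^\dagger(x)W_1(x)a(x)+b^\dagger(x)W_2(x)b(x)\right],
\label{ham}
\end{align}
where $W_i(x)=\int dx'\,w_i(x-x')a^\dagger(x')a(x')$. The $1s$--$1s$
potential $w_1$ and the $1s$--$2p$ potential $w_2$ are central, bounded
and of finite range, and the gas is assumed thermodynamically stable. Let
\[
K=H-\mu\hat N-\lambda\sqrt V\,(a_0+a_0^\dagger),
\]
where $\hat N$ counts excitons of both kinds. The initial state is
$\rho=e^{-\beta K}/\Xi$, restricted to states with no $2p$ exciton. We
put $N=\langle\hat N\rangle$, $n=N/V$, and
\[
f=\langle a_0\rangle^2/N .
\]
As usual, the source $\lambda>0$ is removed after $V\to\infty$. One
always has $f\le N_0/N$. Conversely, the limit of $\langle a_0\rangle^2/V$
taken in this order is at least the limit of $N_0/V$ at $\lambda=0$
\cite{LSY}. Bounds on $f$ therefore constrain the ordinary condensate.

Regard operators as vectors, with the scalar product
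$(X,X')={\rm Tr}\,X^\dagger X'$, and define
\begin{equation}
LX=KX-XK,\quad \xi=\frac{P\rho^{1/2}}{\sqrt N},\quad
\eta=b_0^\dagger\rho^{1/2}.
\end{equation}
The eigenvalues of $L$ are the transition frequencies. By the golden
rule, $S$ and $A$ are the distributions of $L$ in the unit vectors $\xi$
and $\eta$. Since the initial state has no $2p$ exciton,
$\langle b_0P\rangle=\langle a_0\rangle$, and hence
\begin{equation}
(\eta,\xi)=\sqrt f .
\label{key}
\end{equation}
The two spectra thus belong to the same operator, in two vectors whose
overlap is fixed by the condensate.

Divide the frequency axis into arbitrary bins $I$, with spectral
projections $1_I$ and areas $S(I)$, $A(I)$. Then
$(\eta,\xi)=\sum_I(1_I\eta,1_I\xi)$, and the Cauchy-Schwarz inequality in
each bin gives
\begin{equation}
f\le B^2,\qquad B=\sum_I\sqrt{S(I)A(I)} .
\label{upper}
\end{equation}
This last step is the standard bound of a quantum overlap by a
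statistical one \cite{Wootters}. For fine bins
$B=\int d\omega\sqrt{SA}$, and the condensed ideal gas gives equality.

The form of $H$ played no role. Equation (\ref{upper}) holds for any
temperature, masses and interaction strength. It also holds with resonant
dipole forces, disorder or phonons, provided the number of $2p$ excitons
is conserved. Convolving both spectra with a common broadening function
can only increase $\int\sqrt{SA}$, again by Cauchy-Schwarz. If $\mu$ is
unknown, one maximizes $B$ over the relative shift of the spectra.

At $T=0$ there is also a lower bound. The initial ground state and the
lowest state with one $2p$ exciton are both nondegenerate, by the
Perron-Frobenius theorem. Let $Z$ and $Z'$ be the weights of the
transition between them in $S$ and in $A$, and give this line a bin of
its own. It contributes to Eq.~(\ref{key}) a term of modulus exactly
$\sqrt{ZZ'}$. The other bins contribute at most $B-\sqrt{ZZ'}$ in
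modulus. Therefore
\begin{align}
\sqrt f&\ge2\sqrt{ZZ'}-B\nonumber\\
&\ge\sqrt{ZZ'}-\sqrt{(1-Z)(1-Z')} .
\label{lower}
\end{align}
\emph{If $Z+Z'$ stays above one as $V\to\infty$, the gas is condensed,
however strongly it interacts.} For example, $Z=Z'=0.9$ implies
$f\ge0.64$.

The source is not needed for this bound. One may instead apply $P$ to the
ground state $\Psi_N$ and $b_0^\dagger$ to $\Psi_{N-1}$. The overlap is
then $\langle\Psi_{N-1}|a_0|\Psi_N\rangle/\sqrt N$, whose square is at
most $N_0/N$.

Let us see how sharp these bounds are for a dilute gas at $T=0$, where the
Hartree-Fock spectrum is a single line with $f=1$. We use the contact
couplings $U_{11}=4\pi a_{11}/m_1$ and $U_{12}=2\pi a_{12}(1+r)/m_1$, and
work to first order in $(na_{11}^3)^{1/2}$ at fixed $r$ and
$a_{12}/a_{11}$. Write
$a_{\bf k}=u_k\alpha_{\bf k}-v_k\alpha_{-\bf k}^\dagger$, with energies
$E_k=(\epsilon_k^2+2nU_{11}\epsilon_k)^{1/2}$ and
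\[
u_k-v_k=\sqrt{\epsilon_k/E_k},\qquad
v_k=\frac{nU_{11}\sqrt{\epsilon_k/E_k}}{\epsilon_k+E_k}.
\]
The state $b_{\bf k}^\dagger\alpha_{-\bf k}^\dagger|0\rangle$ lies
$r\epsilon_k+E_k$ above $b_0^\dagger|0\rangle$ and is coupled to it by the
matrix element $U_{12}\sqrt{n/V}\,(u_k-v_k)$. It also occurs in
$P|0\rangle$, with amplitude $-v_k$. The components of $\eta$ and $\xi$
along the perturbed state are therefore
\begin{align}
\eta_k&=\sqrt{\frac{n\epsilon_k}{VE_k}}\;\frac{U_{12}}{r\epsilon_k+E_k},
\nonumber\\
\xi_k&=\sqrt{\frac{n\epsilon_k}{VE_k}}
\left[\frac{U_{12}}{r\epsilon_k+E_k}-\frac{U_{11}}{\epsilon_k+E_k}\right].
\label{amp}
\end{align}
The first is the usual polaron amplitude \cite{CLB}. The second extends
the emission sideband of Ref.~\cite{Yip} to unequal masses.

We have $Z=1-\sum\xi_k^2$ and $Z'=1-\sum\eta_k^2$, and both sums converge.
Each sideband frequency corresponds to a single $|{\bf k}|$, so
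$B=\sqrt{ZZ'}+\sum|\xi_k\eta_k|$. To this order,
\begin{align*}
B^2&=1-\textstyle\sum_{\bf k}(|\xi_k|-|\eta_k|)^2,\\
(2\sqrt{ZZ'}-B)^2&=1-\textstyle\sum_{\bf k}(|\xi_k|+|\eta_k|)^2,\\
f=1-\textstyle\sum_{\bf k}v_k^2/N&=1-\textstyle\sum_{\bf k}(\xi_k-\eta_k)^2 .
\end{align*}
The upper bound is thus attained if $\xi_k\eta_k\ge0$ for all $k$, and the
lower bound if $\xi_k\eta_k\le0$ for all $k$.

For $r>1$ the ratio $(r\epsilon_k+E_k)/(\epsilon_k+E_k)$ lies between $1$
and $(1+r)/2$, while $U_{12}/U_{11}=(1+r)a_{12}/2a_{11}$. It follows that
\begin{equation}
B^2=f=1-\frac8{3\sqrt\pi}\,(na_{11}^3)^{1/2}
\label{depl}
\end{equation}
whenever $a_{12}\ge a_{11}$ or $a_{12}\le0$. This covers both cases
$a_{12}=\pm2a_{11}$ considered in Ref.~\cite{JK}. Each spectrum depends
strongly on $a_{12}$, but $a_{12}$ cancels from their overlap, which
measures the quantum depletion. For $0\le a_{12}\le2a_{11}/(1+r)$ the
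lower bound is attained instead.

We now return to exact results at any temperature, and ask what $S$ alone
reveals. Let $w_2\ge0$, with scattering length $a_{12}$ and $U_{12}$ as
above. The sign of $w_1$ is arbitrary. We shall show that $\eta$ is close
to a vector with a narrow spectrum, and then use Eq.~(\ref{key}).

Choose a length $\ell$ larger than the range of $w_2$ and smaller than
half the box. Let $\phi$ be the zero-energy scattering solution for $w_2$,
normalized to one at radius $\ell$ and set equal to one beyond. It obeys
\cite{LSSY} $\max(0,1-a_{12}/|x|)\le\phi\le1$ and
\begin{equation}
\int\left[\Big(\frac1{2m_1}+\frac1{2m_2}\Big)|\nabla\phi|^2+w_2\phi^2\right]
=\frac{U_{12}}{1-a_{12}/\ell}.
\label{scat}
\end{equation}
The first property gives
$n\int(1-\phi^2)\le\delta_0\equiv4\pi na_{12}\ell^2$.

Following Dyson's nearest-neighbor construction \cite{Dyson}, put
$F=\min_j\phi(x-x_j)$ and $\eta'=F\eta$. Here $x$ is the position of the
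$2p$ exciton and the $x_j$ are those of the $1s$ excitons. In $\eta$ the
position $x$ is uniform and independent of the $x_j$. Since
$(1-F)^2\le1-F^2\le\sum_j[1-\phi^2(x-x_j)]$,
\begin{equation}
\|\eta-\eta'\|^2\le1-\|\eta'\|^2\le\delta_0 .
\label{close}
\end{equation}

Because $\rho$ commutes with $K$, the quantity $(\eta',(L+\mu)\eta')$ is
the average over $x$ and $\rho$ of
\[
|\nabla_xF|^2/2m_2+W_2(x)F^2+\tfrac12[F,[K,F]] .
\]
In the last term $K$ acts on the $1s$ excitons only. Their kinetic energy
contributes $\sum_j|\nabla_jF|^2/2m_1$, and $w_1$ contributes nothing.
Adding an exciton at $x'$ changes $F$ by at most $1-\phi(x-x')$, so the
source contributes at most $\lambda\sqrt n\int(1-\phi)^2$. This vanishes
with $\lambda$, uniformly in $V$, and we drop it. Bounding the
nearest-neighbor terms by a sum over all $j$ and using Eq.~(\ref{scat}),
we get
\begin{equation}
(\eta',(L+\mu)\eta')\le nU_{12}/(1-a_{12}/\ell).
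\label{mean}
\end{equation}

At $T>0$ this does not yet limit the width, since $L$ is not bounded
below. The Feynman-Kac formula \cite{Simon} supplies the missing estimate.
In the position representation the kernel of $e^{-\beta K}$ is
nonnegative, and it increases when $w_2$ is removed. Replacing $F$ by $1$
and $w_2$ by $0$ therefore gives
\begin{equation}
(\eta',e^{-\beta(L+\mu)}\eta')
=\frac{e^{-\beta\mu}}\Xi{\rm Tr}\,b_0Fe^{-\beta K}Fb_0^\dagger\le1 .
\label{expo}
\end{equation}
Let $h(t)=e^{-t}-1+t$, which is nonnegative. Equations
(\ref{close})--(\ref{expo}) combine to
\[
(\eta',h[\beta(L+\mu)]\eta')\le\delta_1\equiv
\delta_0+\frac{\beta nU_{12}}{1-a_{12}/\ell}.
\]
For $s>0$ define the window $I_s=\{\omega:h[\beta(\omega+\mu)]\le s\}$.
The part of $\eta'$ outside $I_s$ has squared norm at most $\delta_1/s$.
Splitting Eq.~(\ref{key}) as
\[
\sqrt f=(\eta-\eta',\xi)+(\eta',1_{I_s}\xi)+((1-1_{I_s})\eta',\xi),
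\]
we obtain, for every $s>0$,
\begin{equation}
\sqrt{S(I_s)}\ge\sqrt f-\sqrt{\delta_0}-\sqrt{\delta_1/s}\,.
\label{line}
\end{equation}

\emph{A condensate therefore always produces a line.} For small $s$ the
window has half-width $\sqrt{2s}\,k_BT$. In a dilute gas with
$nU_{12}\ll k_BT$, nearly the full weight $f$ thus lies within a few times
$(nU_{12}k_BT)^{1/2}$ of $-\mu$. As $T\to0$ the width becomes a multiple
of $nU_{12}$. The bound does not involve $w_1$, and it involves $w_2$ only
through its range and scattering length. It consequently holds uniformly
as the potentials are raised to hard cores.

We turn to the converse, and compare $S$ with Eq.~(\ref{ideal}) evaluated
with the true occupations $n_{\bf k}$. This is the analogue of the impulse
approximation in neutron scattering \cite{HP}, and our aim is to bound its
error. From now on $\lambda=0$ and $\kappa>0$, as in Cu$_2$O.

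In the sector with $\nu$ excitons, label the absorbing one by $1$. The
initial and final Hamiltonians are
\[
H=H_0+W_1,\qquad H'=H_0+\kappa p_1^2+W_2 .
\]
Here $H_0$ treats exciton $1$ as a free particle of mass $m_1$, and
$W_i=W_i^0$ with $W_i^y=\sum_{j\ge2}w_i(x_1-y-x_j)$. Let $\Pi$ be the
symmetrizer and define
\[
{\rm tr}=\sum_\nu\frac{\nu e^{\beta\mu\nu}}{N\Xi}\,{\rm Tr}_\nu ,\qquad
\|X\|^2={\rm tr}\,X^\dagger X .
\]
Then $\xi=e^{-\beta H/2}\Pi$ and $LX=H'X-XH$. The distribution of $p_1$ in
$\xi$ is $n_{\bf k}/N$. Averages of functions of the positions are taken
in $\xi$.

Let $D_y=e^{iy\cdot p_1}$ displace exciton $1$. Let $Y$ be a real function
of $L$, and $Y_0$ a real function of $p_1$ such that $e^{-tY_0}$ is an
average of the $D_y$ for every $t>0$. Suppose that
\begin{equation}
\|(Y-Y_0)D_y\xi\|\le\chi\quad\text{for all }y .
\label{defect}
\end{equation}
For ${\rm Re}\,z>0$, the operator
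$(Y_0+z)^{-1}=\int_0^\infty dt\,e^{-t(Y_0+z)}$ is a superposition of the
$D_y$ with total absolute weight at most $1/{\rm Re}\,z$. The resolvent
identity and $\|(Y+z)^{-1}\|\le1/|{\rm Im}\,z|$ then give
\begin{equation}
\|(Y+z)^{-1}\xi-(Y_0+z)^{-1}\xi\|\le
\frac\chi{{\rm Re}\,z\;|{\rm Im}\,z|}.
\label{res}
\end{equation}

The simplest choice is $Y=L-\omega_0$ and $Y_0=\kappa p_1^2$, with any
shift $\omega_0$. Then $(Y-Y_0)D_y\xi=D_y(W_2^y-W_1-\omega_0)\xi$, so one
may take $\chi^2=\max_y\langle(W_2^y-W_1-\omega_0)^2\rangle$. This holds
for interactions of either sign. For short-range potentials, however, this
variance is dominated by rare close pairs and is far too large.

For $w_1,w_2\ge0$ we can use mean energies instead. Let
$\bar w_i=\int w_i$, and define
\[
e_i=\max\{n\bar w_i,\ \max_y\langle W_i^y\rangle\},\qquad
\delta=\beta(e_1+e_2).
\]
If the pair distribution function of the gas is bounded by $\bar g\ge1$,
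then $e_i\le\bar gn\bar w_i$. For the ideal gas $\bar g=2$. With
$\tau=\beta/2$ we choose
\[
Y=1-e^{-\tau L},\qquad Y_0=1-e^{-\tau\kappa p_1^2}.
\]
Expanding $e^{-tY_0}$ in powers of $e^{-\tau\kappa p_1^2}$ shows that it
is an average of displacements. We now prove that Eq.~(\ref{defect}) holds
with $\chi=2\sqrt\delta$ whenever $\delta\le0.1$.

The quantity to be bounded is
\[
(Y_0-Y)D_y\xi=
\big[e^{-\tau H'}D_y-e^{-\tau\kappa p_1^2}D_ye^{-\tau H}\big]\Pi .
\]
A Feynman-Kac path of mass $m_2$ is the sum of a path of mass $m_1$ and an
independent Brownian path $Q(t)$ generated by $\kappa p_1^2$. Denoting the
average over $Q$ by $\mathbb E$, we have
\[
e^{-\tau H'}D_y=\mathbb E\,D_{y+Q(\tau)}T_\zeta,\qquad
e^{-\tau\kappa p_1^2}D_y=\mathbb E\,D_{y+Q(\tau)} .
\]
Here $\zeta(t)=y+Q(\tau)-Q(t)$, and $T_\zeta$ is the imaginary-time
propagator of $H_0+W_2^{\zeta(t)}$ over $0\le t\le\tau$. It is therefore
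enough to bound $\|(T_\zeta-e^{-\tau H})\Pi\|$ for an arbitrary fixed path
$\zeta$.

Relative to the path measure of $H_0$, these two propagators carry the
weights $e^{-\theta_2}$ and $e^{-\theta_1}$, where
$\theta_1=\int_0^\tau W_1\,dt$ and $\theta_2=\int_0^\tau W_2^{\zeta(t)}dt$.
The identity
\[
e^{-\theta_2}-e^{-\theta_1}
=e^{-\theta_2}(1-e^{-\theta_1})-e^{-\theta_1}(1-e^{-\theta_2})
\]
writes $(T_\zeta-e^{-\tau H})\Pi$ as a difference $X_1-X_2$ of two
nonnegative kernels. Its squared norm is then at most
$\|X_1\|^2+\|X_2\|^2$.

The kernel $X_2$ is bounded pointwise by $e^{-\tau H}\Pi$. Since
$1-e^{-\theta_2}\le\theta_2$, it is also bounded by
$\int_0^\tau dt\,e^{-tH}W_2^{\zeta(t)}e^{-(\tau-t)H}\Pi$. Multiplying the
two bounds and using $[H,\Pi]=0$ gives
\begin{equation}
\|X_2\|^2\le\int_0^\tau dt\,\langle W_2^{\zeta(t)}\rangle\le\beta e_2/2 .
\label{x2}
\end{equation}
The kernel $X_1$ is bounded by $(e^{-\tau H_0}-e^{-\tau H})\Pi$. Since
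$(c-d)^2\le c^2-d^2$ for $c\ge d\ge0$,
\begin{equation}
\|X_1\|^2\le M-1,\qquad M={\rm tr}\,\Pi e^{-\beta H_0}\ge1 .
\label{x1}
\end{equation}

To estimate $M$, let $|i\rangle$ be the symmetric eigenstates of $H$ and
$|j\rangle$ the eigenstates of $H_0$, with energies $\mathcal E_i$ and
$\mathcal E_j^0$. Together with the sector weights in ${\rm tr}$, the
numbers $|\langle j|i\rangle|^2e^{-\beta\mathcal E_j^0}/M$ form a
probability distribution. The mean of
$e^{-\beta(\mathcal E_i-\mathcal E_j^0)}$ in it is $1/M$, so Jensen's
inequality gives
\begin{equation}
M\ln M\le\beta\,{\rm tr}\,\Pi W_1e^{-\beta H_0}.
\label{jensen}
\end{equation}
Let $G(x)=V^{-1}\sum_{\bf k}e^{i{\bf k}\cdot x-\beta\epsilon_k}$, so that
$0\le G(x)\le G(0)$ and $\int G=1$. In second quantization,
\[
M=\frac{e^{\beta\mu}}N\sum_{\bf k}e^{-\beta\epsilon_k}(1+n_{\bf k})
\ge\frac{e^{\beta\mu}G(0)}n ,
\]
and the trace in Eq.~(\ref{jensen}) equals
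\[
\frac{e^{\beta\mu}}N\iint dx\,dx'\,G(x-x')\,
\langle a(x')a^\dagger(x)W_1(x)\rangle .
\]
Normal ordering turns the operator in this average into
\[
\delta(x-x')W_1(x)+w_1(x-x')a^\dagger(x)a(x')+a^\dagger(x)W_1(x)a(x') .
\]
Since $|\langle a^\dagger(x)a(x')\rangle|\le n$, each of the first two
terms contributes at most $G(0)\bar w_1N$ to the double integral. By
Cauchy-Schwarz the third term has an average of modulus at most $ne_1$,
and so contributes at most $Ne_1$. Hence
\[
M\ln M\le\beta\,(2n\bar w_1M+e^{\beta\mu}e_1).
\]

In a Gibbs state $\langle[a_0,[K,a_0^\dagger]]\rangle\ge0$. This double
commutator consists of $-\mu$, a direct term $n\bar w_1$, and an exchange
term of at most $n\bar w_1$. Thus $\mu\le2n\bar w_1\le2e_1$, and
\[
\ln M\le\beta e_1\,(2+e^{2\beta e_1}).
\]
For $\beta e_1\le0.1$ this implies $M-1\le4\beta e_1$. Adding
Eqs.~(\ref{x2}) and (\ref{x1}) gives $\chi^2\le4\delta$, as claimed.

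Equation (\ref{res}) now shows that the Stieltjes transforms of the
distributions of $Y$ and $Y_0$ merge as $\delta\to0$. The whole line shape
is then that of Eq.~(\ref{ideal}). To isolate the central line, put
$z=(1+i)\gamma$ with $\gamma>0$, and define the filter
\[
R(\omega)=\frac{2\gamma^2}{(1-e^{-\beta\omega/2}+\gamma)^2+\gamma^2}.
\]
Comparing the norms of the two vectors in Eq.~(\ref{res}), we find for
$\delta\le0.1$
\begin{equation}
\left|\Big[\int\! d\omega\,RS\Big]^{1/2}
-\Big[\sum_{\bf k}\frac{n_{\bf k}}NR(\kappa k^2)\Big]^{1/2}\right|
\le\frac{\sqrt{8\delta}}\gamma .
\label{converse}
\end{equation}

The filter has $R(0)=1$ and decreases for $\omega>0$, on the scale
$2\gamma k_BT$ when $\gamma$ is small. For any $k_c$, the sum in
Eq.~(\ref{converse}) therefore lies between $N_0/N$ and
$R(\kappa k_c^2)+\sum_{k\le k_c}n_{\bf k}/N$. Take $\gamma=\delta^{1/3}$
and $\kappa k_c^2=\delta^{1/6}k_BT$. Up to an error of order
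$\delta^{1/6}$, \emph{the filtered absorption then lies between the
condensate fraction and the fraction of excitons with $k\le k_c$}. This
holds above, at and below the transition.

Equations (\ref{upper}) and (\ref{converse}) apply to quantum wells too,
since their proofs do not use the dimension. This also shows a limit of
the method. A two-dimensional ideal gas has no condensate at $T>0$, yet
its spectrum shrinks to a single line as $T\to0$. At $T>0$ we accordingly
bound from below only the population of small momenta, and not $f$ itself.

Let us finally consider experiments. Equations (\ref{line}) and
(\ref{converse}) need only the infrared spectrum, but their error terms
are small only at weak coupling. Equation (\ref{converse}) moreover
involves the integrals of the potentials rather than their scattering
lengths. For the parameters of Ref.~\cite{JK} at the phase boundary,
$\beta nU_{12}\approx1$. There these two bounds are not numerically
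restrictive.

Equations (\ref{upper}) and (\ref{lower}) contain no small parameter. They
require the second spectrum $A$, taken for the same $2p$ level and at the
same momentum transfer as $S$. In Cu$_2$O this calls for a multiphoton
geometry in the interband step. Neither the density, the temperature nor
the dipole matrix elements need be known. A common homogeneous broadening
weakens the upper bound without invalidating it. The lower bound requires
that the lowest line be resolved from its sideband, which is demanding in
Cu$_2$O because of the intrinsic $2p$ width. The same bounds apply to
radio-frequency transitions in atomic gases, where an impurity can be
injected from a noninteracting state.

To summarize, the link between $1s$--$2p$ absorption and quantum
degeneracy, found in Ref.~\cite{JK} within Hartree-Fock theory, holds for
the full many-body problem with repulsive interactions, with explicit
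error bounds. Together with the direct $2p$ spectrum, the absorption
bounds the condensate fraction for arbitrary interactions. This
combination can exclude a condensate at any temperature and certify one at
zero temperature.

\end{document}
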